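\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}_{\cos}}
\newcommand{\Ks}{\mathcal{K}_{\sin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\f}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The generalized Langevin equation in general potentials]{The generalized Langevin equation in general potentials: Unique Gibbs equilibrium and anomalous diffusion}
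\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized Langevin equation (GLE) with viscous drag, a positive definite memory kernel and an arbitrary $C^2$ potential, in any dimension. We prove that a stationary solution exists if and only if the Boltzmann factor is integrable and the thermal force has a spectral density. The solution is then unique in law and mixing, and its one-time marginal is the Gibbs measure. No monotonicity or rate of decay is required of the kernel. This removes complete monotonicity from the equipartition theorems of Didier and Nguyen and extends them to anharmonic potentials. It also settles the uniqueness problem for power law memory $t^{-\alpha}$, which was open for $\alpha\le 1/2$. For a large class of anharmonic wells and $\alpha\le1$, we find the exact superdiffusive growth of the integrated position. For $\alpha<1$ the scaling limit is a fractional Brownian motion.
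\end{abstract}

\maketitle

\section{Introduction}

A particle that moves in a potential through a Newtonian fluid is described by the Langevin equation. In a viscoelastic fluid the drag depends on the whole history of the motion, and the standard model is the generalized Langevin equation (GLE)
\begin{equation}\label{eq:GLE}
\begin{aligned}
\dot x(t)&=v(t),\\
m\,\dot v(t)&=-\lambda v(t)-\nabla U(x(t))-\beta\int_{-\infty}^tK(t-s)v(s)\,\dd s+\sqrt{\beta k_BT}\,F(t)+\sqrt{2\lambda k_BT}\,\dot W(t).
\end{aligned}
\end{equation}
Here $m,\lambda,\beta$ and $k_BT$ are positive constants. The position lies in a space $\X$ that is either $\R^d$ or a flat $d$-dimensional torus, and $W$ is a two-sided Brownian motion. The force $F$ is centered, stationary, Gaussian and independent of $W$. It is tied to the memory kernel $K$ by the fluctuation--dissipation relation \cite{Kubo}
\begin{equation}\label{eq:FD}
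\E[F_i(t)F_j(s)]=\delta_{ij}K(t-s).
\end{equation}

We address two questions about the long term behavior of \eqref{eq:GLE}. The first is whether a stationary solution is unique and has, at each time, the Gibbs law
\begin{equation}\label{eq:Gibbs}
\mu(\dd x,\dd v)\propto\exp\Big(-\frac{m|v|^2/2+U(x)}{k_BT}\Big)\dd x\,\dd v.
\end{equation}
This would imply equipartition of energy, which for $d=1$ and $U(x)=\gamma x^2/2$ reads
\begin{equation}\label{eq:equi}
\E[m\,v(0)^2]=k_BT=\E[\gamma\,x(0)^2].
\end{equation}
The second question is how fast the variance of $\int_0^tx(s)\,\dd s$ grows.

For free or harmonically bound particles the equation is linear, and Fourier analysis applies. Equipartition was obtained by Kou \cite{Kou} for pure power law kernels, and by Hohenegger \cite{Hoh} for a free particle and finite sums of exponentials. Didier and Nguyen \cite{DN} proved \eqref{eq:equi} when $K(t)$ equals $\f(|t|)$ or $\f(t^2)$ with $\f$ completely monotonic. They also showed that $\E|\int_0^tx|^2$ grows like $t$, $t\log t$ or $t^{2-\alpha}$, according as $K$ is integrable, decays like $t^{-1}$, or decays like $t^{-\alpha}$ with $\alpha<1$. More recently, Hanke \cite{Hanke} and Braun, Hanke and Wolf \cite{BHW} obtained equipartition for linear equations with integrable matrix kernels and no viscous term.

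Less is known for anharmonic potentials. When $K$ is a finite sum of exponentials, the GLE has a finite-dimensional Markovian form, which is uniquely ergodic \cite{OP}. Jak\v si\'c and Pillet \cite{JP} proved mixing for the Gibbs state of a Hamiltonian system coupled to a Gaussian reservoir, under spectral conditions on the coupling. Such a result does not exclude other stationary states. Glatt-Holtz, Herzog, McKinley and Nguyen \cite{GHMN} treated infinite sums of exponentials that decay like $t^{-\alpha}$. They constructed an invariant measure with marginal \eqref{eq:Gibbs}, proved uniqueness for $\alpha>1$, and asked whether it holds for $\alpha\le1$. Herzog, Mattingly and Nguyen \cite{HMN} reached $\alpha>1/2$. The range $\alpha\le1/2$ is singled out as open in \cite[Section 1]{DN}, and we know of no later progress on it.

In this paper we answer the first question for all $C^2$ potentials and all continuous covariance kernels, as well as for kernels with an integrable singularity. A stationary solution exists exactly when $e^{-U/k_BT}$ is integrable and $F$ has a spectral density, and it is then unique, mixing and Gibbsian (Theorem \ref{thm:main}). The equipartition theorems of \cite{DN} follow without complete monotonicity (Corollary \ref{cor:DN}), and the question of \cite{GHMN} has a positive answer for every $\alpha>0$ (Corollary \ref{cor:GHMN}). For the second question, we show that the three growth rates of \cite{DN} persist in anharmonic wells, with explicit constants in the two anomalous regimes (Theorem \ref{thm:anomalous}).

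The threshold $1/2$ has a simple origin. The force exerted at time $t$ by the motion before time $0$ is of order $t^{-\alpha}$. Removing it by a change of measure, as in \cite{HMN}, has finite cost only if it is square integrable. We allow an infinite cost, and ask only that the cost on $[0,L]$ be $o(L)$. This suffices to transfer to any stationary solution the estimates that hold in equilibrium with probability $1-e^{-cL}$. One such estimate forces the velocity to be Maxwellian and independent of the position and the bath. The dynamics then determines the rest of the law.

Several ingredients are classical. The Hamiltonian description of the bath goes back to \cite{FKM,Zwanzig} and is central in \cite{JP}. We use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, and the entropy argument of Guo, Papanicolaou and Varadhan \cite{GPV}. Deriving the Gibbs property from a symmetry of the velocities follows the strategy of Fritz, Funaki and Lebowitz \cite{FFL}. The existence proof uses Cook's method from scattering theory \cite{Cook}. The elliptic problem in Section \ref{sec:anomalous} plays the role it has in hypocoercivity \cite{DMS}.

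Section \ref{sec:prelim} contains the assumptions and the notion of solution. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The Appendix collects the facts about the kernel that we need.

\section{Assumptions and preliminaries}\label{sec:prelim}

We write $\widehat\psi(\omega)=\int\psi(t)e^{-\ii\omega t}\dd t$ and $\psi^t=\psi(\cdot-t)$. A \emph{step function} is a finite linear combination of indicators of bounded intervals. Integrals and indicators are oriented, so $1_{[r,t]}=-1_{[t,r]}$ if $t<r$. A scalar function is paired with a vector-valued one componentwise. The pairing of two vector-valued functions is summed over components. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$.

The following is our standing assumption.

\begin{assumption}\label{as:main}
$U\in C^2(\X)$, and $K=K_1+K_2$, where $K_1$ and $K_2$ are real, even and positive definite, $K_1\in L^1(\R)$, and $K_2$ is continuous.
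\end{assumption}

The summand $K_1$ allows a singularity at the origin. By Bochner's theorem,
\[
\la\psi,\phi\ra_K:=\iint K(t-s)\psi(t)\phi(s)\,\dd s\,\dd t=\int\widehat\psi\,\overline{\widehat\phi}\,\dd\sigma .
\]
The \emph{spectral measure} is $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ has a bounded density and $\sigma_2$ is finite. Let $\HH$ be the completion of the step functions for this product. The Fourier transform identifies $\HH$ with the elements of $L^2(\sigma)$ that satisfy $\widehat\psi(-\omega)=\overline{\widehat\psi(\omega)}$. The space $\HH$ contains the compactly supported $L^2$ functions.

We interpret \eqref{eq:FD} as saying that the components of $F(\psi)=\int\psi F$ are independent isonormal processes on $\HH$. Since $\E|F(1_{[t,t+\delta]})|^2\le2d\delta\int_0^\delta|K|=o(\delta)$, the process $t\mapsto F(1_{[0,t]})$ has a continuous version with zero quadratic variation.

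For anomalous diffusion we use the class of kernels of \cite[Assumption 2.1]{DN}. Let $\Kc(\omega)$ and $\Ks(\omega)$ be the improper integrals $\int_0^\infty K(t)\cos(\omega t)\dd t$ and $\int_0^\infty K(t)\sin(\omega t)\dd t$.

\begin{assumption}\label{as:DN}
$K\in L^1_{\rm loc}(\R)$ is even, positive and eventually decreasing to $0$, and $\Kc(\omega)>0$ for $\omega\ne0$. Moreover, either $K\in L^1(\R)$, or $t^\alpha K(t)\to c_\alpha\in(0,\infty)$ as $t\to\infty$ for some $\alpha\in(0,1]$.
\end{assumption}

These kernels satisfy Assumption \ref{as:main} and have a spectral density (Lemma \ref{lem:sector}).

\begin{definition}\label{def:sol}
A \emph{stationary solution} of \eqref{eq:GLE} is a continuous process $(x(t),v(t))_{t\in\R}$, defined together with $F$ and $W$ on a probability space with a complete filtration $(\G_t)$, such that the following hold.
\begin{itemize}
\item[(a)] $(x,v,F,\dot W)$ is stationary.
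\item[(b)] $(x,v)$ is adapted, $W$ is a $(\G_t)$-Brownian motion, and $F$ is $\G_t$-measurable for every $t$.
\item[(c)] As $S\to\infty$, the functions $t\mapsto\int_{-S}^tK(t-s)v(s)\dd s$ converge in probability in $L^2_{\rm loc}(\R)$ to a limit $M$. With $M$ as the memory integral, \eqref{eq:GLE} holds in integrated form.
\item[(d)] For $t\ge r$, let $M_r(t)=M(t)-\int_r^tK(t-s)v(s)\dd s$ be the contribution of the motion before time $r$. Then $L^{-1}\int_0^L|M_0(t)|^2\dd t\to0$ in probability as $L\to\infty$.
\end{itemize}
\end{definition}

Condition (b) says that the solution does not anticipate $W$. As in the skew-flow formulation of \cite{HMN}, it may depend on the entire path of $F$. No moments are assumed.

\begin{remark}\label{rem:fading}
Condition (d) holds under the usual interpretations of the memory integral. If $v(0)\in L^2(\Omega)$ and the integral converges in mean square, then by stationarity
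\[
\|M_0(t)\|_2=\Big\|\int_{-\infty}^{-t}K(-s)v(s)\,\dd s\Big\|_2\to0 .
\]
This is automatic if $x(0)$ and $v(0)$ are square integrable and $K$ eventually decreases to $0$. Indeed, integration by parts then gives
\begin{equation}\label{eq:M0}
\|M_0(t)\|_2\le2K(t)\|x(0)\|_2\qquad\text{for large }t.
\end{equation}
Integration by parts also gives convergence and (d) if $K(t)\to0$, $K'(t)=O(t^{-1-\alpha})$, and almost surely $x(s)=O(|s|^\varrho)$ as $s\to-\infty$ for some $\varrho<\alpha$.
\end{remark}

\section{Main results}\label{sec:results}

We begin with existence, uniqueness and equipartition.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:main}, equation \eqref{eq:GLE} has a stationary solution if and only if $e^{-U/k_BT}\in L^1(\X)$ and $\sigma$ is absolutely continuous. In that case the following hold.
\begin{itemize}
\item[(a)] The law of $(x,v,F,\dot W)$ is unique, and the memory integral converges in mean square.
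\item[(b)] $(x(t),v(t))$ has the Gibbs law \eqref{eq:Gibbs}. In particular $\E[m\,v_i(0)^2]=k_BT$. If $\X=\R^d$ and $x_i\partial_iU\in L^1(\mu)$, then also $\E[x_i(0)\,\partial_iU(x(0))]=k_BT$.
\item[(c)] $(x,v,F,\dot W)$ is mixing, and $(x(-t),-v(-t))_{t\in\R}$ has the same law as $(x,v)$.
\end{itemize}
\end{theorem}

The theorem applies to every power law, to kernels as slow as $1/\log(e+|t|)$, and to oscillating kernels such as the Bessel function $J_0$. The viscous term cannot be dropped in this generality, since $\lambda=0$ and $K=0$ give a Hamiltonian flow.

The first corollary is \cite[Theorems 3.4 and 3.5]{DN} without the hypothesis of complete monotonicity \cite[Assumption 2.5]{DN}. For $d=1$ and $U(x)=\gamma x^2/2$ with $\gamma\ge0$, the velocity of the weak stationary solution of \cite{DN} has spectral density
\begin{equation}\label{eq:r22}
\frac{k_BT}{2\pi}\cdot\frac{2\lambda+2\beta\Kc(\omega)}{\big|\ii m\omega+\gamma/(\ii\omega)+\lambda+\beta\Kc(\omega)-\ii\beta\Ks(\omega)\big|^2}.
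\end{equation}
For $\gamma>0$, the spectral density of the position is $\omega^{-2}$ times \eqref{eq:r22}.

\begin{corollary}\label{cor:DN}
Under Assumption \ref{as:DN}, this solution satisfies $\E[m\,v(0)^2]=k_BT$. If $\gamma>0$, it also satisfies $\E[\gamma\,x(0)^2]=k_BT$.
\end{corollary}

The second corollary concerns the Markovian system of \cite{GHMN}. With $d=1$, positive constants $c_k,\nu_k$ and independent Brownian motions $W_0,W_1,\dots$, it is
\begin{equation}\label{eq:Markov}
\begin{aligned}
\dd x&=v\,\dd t,\qquad m\,\dd v=\Big(-\lambda v-U'(x)-\sum_{k\ge1}\sqrt{c_k}\,z_k\Big)\dd t+\sqrt{2\lambda}\,\dd W_0,\\
\dd z_k&=(-\nu_kz_k+\sqrt{c_k}\,v)\,\dd t+\sqrt{2\nu_k}\,\dd W_k,\qquad k\ge1.
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:GHMN}
Let $U\in C^2(\R)$, and let $w_k>0$ satisfy $\sum w_k<\infty$ and $\sum c_k/w_k<\infty$. Then \eqref{eq:Markov} has at most one invariant probability measure on the phase space $\{\sum w_kz_k^2<\infty\}$.
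\end{corollary}

In \cite{GHMN} one has $c_k=k^{-1-\alpha b}$, $\nu_k=k^{-b}$ and $w_k=k^{-2s}$ with $1<2s<\alpha b$. Hence the invariant measure constructed there is unique for every $\alpha>0$.

We now turn to anomalous diffusion. For $g\in L^2(\mu)$ with $\mu(g)=0$, set
\[
I_t(g)=\int_0^tg(x(s),v(s))\,\dd s,\qquad a(g)=\int g\,x\,\dd\mu\in\R^d,\qquad V(t)=2\int_0^t(t-s)K(s)\,\dd s .
\]

\begin{theorem}\label{thm:anomalous}
Let $K$ satisfy Assumption \ref{as:DN}. Let $U\in C^\infty(\R^d)$ have Hessian bounded below, and suppose that $e^{-U/k_BT}\dd x$ is finite and satisfies a Poincar\'e inequality. Then the stationary solution has the following properties, for every centered $g\in L^2(\mu)$.
\begin{itemize}
\item[(a)] $\E[\int_0^tx_i\,\dd s\int_0^tv_j\,\dd s]=0$, and $\E|\int_0^tv\,\dd s|^2\to2\,\E|x(0)-\E x(0)|^2$ as $t\to\infty$.
\item[(b)] If $K\in L^1(\R)$, then
\[
\frac{2\lambda+\beta\widehat K(0)}{k_BT}\,|a(g)|^2\le\liminf_{t\to\infty}\frac{\E I_t(g)^2}{t}\le\limsup_{t\to\infty}\frac{\E I_t(g)^2}{t}<\infty .
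\]
\item[(c)] If $t^\alpha K(t)\to c_\alpha$ with $\alpha\in(0,1]$, then
\begin{equation}\label{eq:linear}
\Big\|I_t(g)-\sqrt{\beta/k_BT}\;a(g)\cdot F(1_{[0,t]})\Big\|_2=o\big(V(t)^{1/2}\big),\qquad t\to\infty.
\end{equation}
Consequently,
\[
\E I_t(g)^2=\Big(\frac{\beta|a(g)|^2}{k_BT}+o(1)\Big)\times
\begin{cases}2c_1\,t\log t,&\alpha=1,\\[3pt]
\dfrac{2c_\alpha\,t^{2-\alpha}}{(1-\alpha)(2-\alpha)},&\alpha<1.\end{cases}
\]
If $\alpha<1$, then as $L\to\infty$ the process $t\mapsto V(L)^{-1/2}I_{Lt}(g)$ converges in law in $C[0,1]$. The limit is $\sqrt{\beta/k_BT}\,|a(g)|$ times a standard fractional Brownian motion of Hurst index $1-\alpha/2$.
\end{itemize}
\end{theorem}

The hypotheses on $U$ hold for smooth, compactly supported perturbations of smooth uniformly convex potentials, such as the double well $(|x|^2-1)^2$. For $g=x_i-\mu(x_i)$ we have $a(g)\neq0$, so the three rates of \cite[Theorem 3.3]{DN} persist. In the anomalous regimes, $U$ enters the leading term only through the static covariance of the position. For integrable kernels we obtain only two-sided bounds. We do not prove that $\E I_t(g)^2/t$ converges, as it does for the position in a harmonic well.

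\section{Proofs of the main results}\label{sec:proofs}

Multiply $x$ and $v$ by $\sqrt{m/k_BT}$, and replace $U,\lambda,K,F$ by $U/k_BT$, $\lambda/m$, $\beta K/m$, $\sqrt{\beta/m}\,F$. We may thus assume that $m=\beta=k_BT=1$. The letter $c$ denotes constants that may change from line to line.

\subsection{The equilibrium dynamics}\label{sec:equilibrium}

Set
\[
\Gamma_0(t)=\int_0^tK(s)\,\dd s,\qquad\Gamma(t)=\lambda\,\mathrm{sgn}(t)+\Gamma_0(t),\qquad\la\psi,\phi\ra_C=\la\psi,\phi\ra_K+2\lambda\int\psi\phi .
\]
The function $\Gamma$ is odd, and
\begin{equation}\label{eq:Gamma}
\la1_{[r,t]},\phi\ra_C=\int\big(\Gamma(t-s)-\Gamma(r-s)\big)\phi(s)\,\dd s .
\end{equation}
Let $\Psi_0$ be a copy of $F$, and let $\Theta_0$ be an independent $\R^d$-valued white noise. Given a path $v$, we describe the bath at time $r\in\R$ by
\begin{equation}\label{eq:bath}
\Psi_r(\psi)=\Psi_0(\psi)-\la\psi,v1_{[0,r]}\ra_K,\quad\Theta_r(\psi)=\Theta_0(\psi)-\sqrt{2\lambda}\int_0^r\psi v,\quad\xi_r=\Psi_r+\sqrt{2\lambda}\,\Theta_r .
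\end{equation}
Consider the equation
\begin{equation}\label{eq:IVP}
\dot x=v,\qquad v(t)=v(r)-\int_r^t\nabla U(x(s))\,\dd s-\int_r^t\Gamma(t-s)v(s)\,\dd s+\xi_r(1_{[r,t]}).
\end{equation}
For $r=0\le t$, this is the GLE with memory starting at time $0$. For $r=0$ it is a Volterra equation with continuous forcing. It therefore has a unique maximal solution with given $(x(0),v(0))$, in both directions of time, which continues as long as $x$ stays bounded. By \eqref{eq:Gamma}, this solution satisfies \eqref{eq:IVP} for all $r$ and $t$. We record two consequences.
\begin{itemize}
\item[(P1)] For $r<t$, the path on $[r,t]$ is determined by $(x(r),v(r))$ and the restriction of $\xi_r$ to $[r,t]$. It is also determined by $(x(t),v(t))$ and the restriction of $\xi_t$ to $[r,t]$.
\item[(P2)] If the noises are reflected in time and $v(0)$ is replaced by $-v(0)$, the solution becomes $(x(-t),-v(-t))$.
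\end{itemize}

\begin{lemma}\label{lem:Liouville}
Let $e^{-U}\in L^1(\X)$, and let $(x(0),v(0))$ have law $\mu$ and be independent of $(\Psi_0,\Theta_0)$. Then the solution is almost surely global, and the law of $(x(t),v(t),\Psi_t,\Theta_t)$ does not depend on $t$.
\end{lemma}

We call this solution the \emph{equilibrium process}. The laws of $\Psi_0$ and $\Theta_0$ are invariant under shifts and reflections, so the process is stationary and reversible.

For an $\R^d$-valued step function $\psi$ and a real $f\in C^1(\X\times\R^d\times\R)$, put
\begin{equation}\label{eq:X}
X(t)=\big(x(t),v(t),\Psi_t(\psi^t)\big),\qquad\D_if=\partial_{v_i}f-v_if .
\end{equation}

\begin{lemma}\label{lem:FB}
Let $\ell$ be a bounded measurable function supported in $[0,L]$, and let $A=\int\ell(t)\,\D_if(X(t))\,\dd t$.
\begin{itemize}
\item[(a)] For the equilibrium process, $\|A\|_2\le\sqrt{2/\lambda}\;\|\ell\|_{L^2(\R)}\|f(X(0))\|_2$.
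\item[(b)] Let $U\in C^2(\X)$ be arbitrary, and let $D$ be an open ball (or $D=\X$ for a torus). Let $(x(0),v(0))$ be independent of the noises, with law $\mu_D\propto1_D(x)e^{-U(x)-|v|^2/2}\dd x\,\dd v$. If $|f|\le1$ and $|\ell|\le1$, then for every $\delta>0$,
\[
\PP\big(\text{the solution exists on }[0,L],\ x(L)\in D,\ |A|>\delta L\big)\le2e^{-\lambda\delta^2L/4}.
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Liouville}]
By (P2), it suffices to consider $t=L>0$. Suppose first that $\nabla U$ is globally Lipschitz. The components of $Z=(\Psi_0,\Theta_0)$ are isonormal on $\HH\oplus L^2(\R)$. With $\iota\phi=(\phi,\sqrt{2\lambda}\,\phi)$, we have
\[
\xi_0=Z\circ\iota,\qquad(\Psi_L,\Theta_L)=Z-\la\,\cdot\,,\iota(v1_{[0,L]})\ra .
\]
Divide $[0,L]$ into $n$ intervals $J_j$ of length $\delta$, and let $e(t)=\delta^{-1}\iota1_{J_j}$ for $t\in J_j$. On the finite-dimensional span $E$ of these vectors, $Z=\la\,\cdot\,,z(0)\ra$ with $z(0)$ standard Gaussian in $E^d$. Starting from $(x(0),v(0),z(0))$, solve
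\[
\dot x_n=v_n,\qquad\dot v_n=-\nabla U(x_n)+\la e(t),z\ra,\qquad\dot z=-e(t)v_n .
\]
This system is divergence free and conserves $U(x_n)+|v_n|^2/2+|z|^2/2$. The restriction of $Z$ to $E^\perp$ is independent of the initial data. Hence
\begin{equation}\label{eq:approx}
\Big(x_n(L),\,v_n(L),\,Z-\Big\la\,\cdot\,,\int_0^Le(s)v_n(s)\dd s\Big\ra\Big)\ \text{ has the law of }\ (x(0),v(0),Z).
\end{equation}

Eliminating $z$ gives
\[
v_n(t)=v(0)-\int_0^t\nabla U(x_n)\,\dd s+Y_n(t)-\int_0^t\!\!\int_0^r\la e(r),e(s)\ra v_n(s)\,\dd s\,\dd r .
\]
Here $Y_n$ is the piecewise linear interpolation of $\xi_0(1_{[0,t]})$, and it converges uniformly. The kernel $\la e(r),e(s)\ra$ is the sum of two terms. The first is the average of $K(r-s)$ over the cell of $[0,L]^2$ containing $(r,s)$, and it converges to $K(r-s)$ in $L^1([0,L]^2)$. The second equals $2\lambda/\delta$ on the diagonal cells and vanishes elsewhere. In particular,
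\[
\sup_r\int_0^L|\la e(r),e(s)\ra|\,\dd s\le2\lambda+2\int_0^L|K| .
\]
By Gronwall's inequality, for almost every realization the $v_n$ are uniformly bounded and the $v_n-Y_n$ are uniformly Lipschitz. Along a uniformly convergent subsequence with limit $v$, the diagonal cells contribute $\lambda\int_0^tv$, so the limit solves \eqref{eq:IVP}. By uniqueness, the whole sequence converges. Then $\int_0^Lev_n\to\iota(v1_{[0,L]})$, and we can pass to the limit in \eqref{eq:approx}.

For general $U$ on $\R^d$, let $U_n=\chi_nU+(1-\chi_n)|x|^2$, where $0\le\chi_n\le1$ is a smooth cutoff equal to $1$ on $\{|x|\le n\}$. Then $\nabla U_n$ is globally Lipschitz and $e^{-U_n}\le e^{-U}+e^{-|x|^2}$. So the Gibbs measures $\mu_n$ converge to $\mu$ in total variation. For the equilibrium process of $U_n$,
\[
\PP\Big(\sup_{[0,L]}|x|\ge n\Big)\le\mu_n(|x|\ge n/2)+\frac2n\,\E\int_0^L|v|\,\dd t\le\mu_n(|x|\ge n/2)+\frac{2L\sqrt d}{n}\longrightarrow0 .
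\]
The solutions for $U$ and $U_n$ with the same data agree until $|x|$ reaches $n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:FB}]
By Fatou's lemma, it suffices to prove the moment bounds below when $\ell$ is a step function. Consider the equilibrium process. Take a partition of $[0,L]$ into intervals $J_j=[t_j,t_{j+1}]$ on which $\ell$ has constant values $\ell_j$, and set
\[
N=\sum_j\ell_jf(X(t_j))\,\Theta^i_0(1_{J_j}),\qquad N^*=\sum_j\ell_jf(X(t_{j+1}))\,\Theta^i_L(1_{J_j}).
\]
By (P1), $N$ is a martingale transform of independent Gaussian increments, in a filtration that initially contains $(x(0),v(0),\Psi_0)$. By (P1) and Lemma \ref{lem:Liouville}, the same is true of $N^*$ backward in time, starting from $(x(L),v(L),\Psi_L)$. By \eqref{eq:bath},
\[
N^*-N=\sum_j\ell_j\big[f(X(t_{j+1}))-f(X(t_j))\big]\Theta_0^i(1_{J_j})-\sqrt{2\lambda}\sum_j\ell_jf(X(t_{j+1}))\int_{J_j}v_i .
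\]
The process $X(t)$ is the sum of $(0,\sqrt{2\lambda}\,\Theta_0(1_{[0,t]}),0)$ and a continuous process with zero quadratic variation. Therefore $N^*-N\to\sqrt{2\lambda}\,A$ in probability as the mesh tends to $0$.

Both $N$ and $N^*$ have $L^2$ norm $\|\ell\|_{L^2(\R)}\|f(X(0))\|_2$, which gives (a).

If $|f|\le1$ and $|\ell|\le1$, then $\E[1_D(x(0))e^{\eta N}]$ and $\E[1_D(x(L))e^{\eta N^*}]$ are at most $\mu(x\in D)e^{\eta^2L/2}$ for all real $\eta$. By the Cauchy--Schwarz inequality and Fatou's lemma,
\[
\E\big[1_D(x(0))1_D(x(L))e^{\theta A}\big]\le\mu(x\in D)\,e^{\theta^2L/\lambda}.
\]
Taking $\theta=\pm\lambda\delta/2$ proves (b) when $e^{-U}$ is integrable. In general, apply this to the potentials $U_n$ of the preceding proof, on the event $\{\sup_{[0,L]}|x|<n\}$. For large $n$ the law $\mu_D$ is the same for $U$ and $U_n$, so we may let $n\to\infty$.
\end{proof}

\subsection{Existence, uniqueness and equipartition of energy}\label{sec:unique}

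Given a stationary solution, we define its bath, for step functions $\psi$, by
\begin{equation}\label{eq:bath2}
\Psi_t(\psi)=F(\psi)-\lim_{S\to\infty}\la\psi,v1_{[-S,t]}\ra_K,\qquad\Theta_t(\psi)=\dot W(\psi)-\sqrt{2\lambda}\int_{-\infty}^t\psi v .
\end{equation}
The limit exists in probability by Definition \ref{def:sol}(c). If $\psi$ is supported in $[r,\infty)$, then $\Psi_r(\psi)=F(\psi)-\int\psi M_r$ and $\Theta_r(\psi)=\dot W(\psi)$. Thus \eqref{eq:bath} holds, \eqref{eq:IVP} is the integrated form of \eqref{eq:GLE}, and the process $X$ in \eqref{eq:X} is stationary. At this point we do not know the law of $\Psi_t$.

The uniqueness proof has two steps.

\smallskip
\noindent\textbf{Step 1}: we transfer Lemma \ref{lem:FB}(b) to an arbitrary stationary solution. This shows that $v(t)$ is Gaussian and independent of $(x(t),\Psi_t)$.

\smallskip
\noindent\textbf{Step 2}: we show that this property determines the law of the solution.

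\smallskip
To obtain mixing and Corollary \ref{cor:GHMN} at the same time, we include a weight in both steps. Call a measurable real process $u(t)$ with $|u|\le1$ a \emph{spectator} if it is jointly stationary with the solution, independent of $F$, and $\G_r$-measurable for every $r$. The constant $1$ is a spectator.

\begin{lemma}\label{lem:Maxwell}
For any stationary solution, $\sigma$ has no atoms, and $\E[u(0)\,\D_if(X(t))]=0$ for all spectators $u$, all $t,i,\psi$, and all $f\in C_c^2$.
\end{lemma}

\begin{lemma}\label{lem:identify}
If a stationary solution exists, then $e^{-U}\in L^1(\X)$, and $(x,v,\Psi,\Theta)$ has the law of the equilibrium process. Suppose moreover that $u\in L^2(\Omega)$ is $\G_r$-measurable for every $r$, and that
\begin{equation}\label{eq:Stein}
\E[u\,\D_if(X(t))]=0\qquad\text{for all }t,i,\psi\text{ and }f\in C_c^2 .
\end{equation}
Then $\E[u\,|\,x,v,F,\dot W]=\E u$.
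\end{lemma}

We prove these lemmas at the end of the subsection.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Uniqueness and the Gibbs law.} By Lemma \ref{lem:identify}, the existence of a stationary solution forces $e^{-U}\in L^1(\X)$ and determines the law of $(x,v,\dot W)$. The equation expresses $F$ in terms of these, so the whole law is unique. The marginal $\mu$ and reversibility are properties of the equilibrium process. The identity $\mu(x_i\partial_iU)=1$ follows by integrating by parts against $x_i\chi(x/n)$, where $\chi$ is a cutoff, and letting $n\to\infty$.

\emph{Mixing.} Realize the solution on path space with the smallest filtration satisfying Definition \ref{def:sol}(b). The shifts form a strongly continuous unitary group on $L^2(\Omega)$. Let $\mathcal V$ be its absolutely continuous subspace. By Lemma \ref{lem:FB}(a), the variables $\D_if(X(t))$, $f\in C_c^2$, have bounded spectral densities. So does $v_i(t)=-\D_i1$. Hence all of them lie in $\mathcal V$.

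An element of $L^2(\G_t)\ominus L^2(\G_r)$ is orthogonal to its shifts by more than $t-r$. Its correlation function has compact support, so it too lies in $\mathcal V$. Consequently, any $u\perp\mathcal V$ is $\G_r$-measurable for every $r$ and satisfies \eqref{eq:Stein}. By Lemma \ref{lem:identify}, $u$ is constant. Thus every centered variable has an absolutely continuous spectral measure, and the Riemann--Lebesgue lemma gives mixing.

\emph{Necessity of absolute continuity.} For a step function $\psi$, \eqref{eq:bath2} shows that $\Psi_{-S}(\psi)\to F(\psi)$ in probability. The convergence also holds in $L^2$, because $\Psi_{-S}(\psi)$ has a fixed Gaussian law. Since $\Psi_{-S}(\psi)-\Psi_t(\psi)$ is a linear functional of $v$, the components of $F(\psi)-\Psi_t(\psi)$ lie in $\mathcal V$. Both $F$ and $\Psi_t$ are isonormal, so this extends to all $\psi\in\HH$.

Let $\mathcal N$ be a symmetric Lebesgue null set, and define $\psi\in\HH$ by $\widehat\psi=1_{\mathcal N}$. The components of $F(\psi)$ have the singular spectral measure $1_{\mathcal N}\sigma$, so they are orthogonal to $\mathcal V$. As $\|F(\psi)\|_2=\|\Psi_t(\psi)\|_2$, Pythagoras' theorem gives $\Psi_t(\psi)=F(\psi)$ for all $t$. By \eqref{eq:bath}, $\int_0^tk(s)v(s)\dd s=0$, where $k(s)=\int_{\mathcal N}e^{\ii\omega s}\sigma(\dd\omega)$. Differentiating at $t=0$ gives $\sigma(\mathcal N)v(0)=0$, so $\sigma(\mathcal N)=0$.

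\emph{Existence.} Suppose that $e^{-U}\in L^1(\X)$ and $\sigma$ has a density, and take the equilibrium process. Consider those $\psi\in\HH$ for which $\widehat\psi$ is bounded and vanishes outside a bounded set on which the density is bounded. They are dense in $\HH$. For each of them, $\la\psi,\phi\ra_K=\int k\phi$ with some bounded $k\in L^2(\R)$. Lemma \ref{lem:FB}(a) with $f=1$ gives
\[
\|\Psi_t(\psi)-\Psi_r(\psi)\|_2\le c\,\|k1_{[r,t]}\|_{L^2(\R)} .
\]
Since every $\Psi_t$ is isonormal, the limit $F(\psi)=\lim_{t\to-\infty}\Psi_t(\psi)$ exists in $L^2$ for all $\psi\in\HH$, and $F$ is isonormal. For step functions, put $\dot W(\psi)=\Theta_t(\psi)$, where $t$ is any time to the left of the support of $\psi$. Then $(x,v,F,\dot W)$ is stationary and \eqref{eq:bath2} holds.

Let $\G_t$ be generated by $x(t),v(t),\Psi_t$ and the restriction of $\Theta_t$ to $(-\infty,t]$. By (P1), this is a filtration, and $\G_t$ contains $F$ and the past of $(x,v,\dot W)$. The future of $\dot W$ is the restriction of $\Theta_t$ to $[t,\infty)$, which is independent of $\G_t$. This verifies Definition \ref{def:sol}(b).

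It remains to treat the memory integral. The part coming from $K_1$ converges absolutely in $L^2(\Omega)$. For $K_2$, define $\psi_2\in\HH$ by $\widehat\psi_2=\dd\sigma_2/\dd\sigma\in[0,1]$. Then $\la\psi_2,\phi\ra_K=\int K_2\phi$, so
\[
\int_{-S}^0K_2(-s)v(s)\,\dd s=\Psi_{-S}(\psi_2)-\Psi_0(\psi_2),
\]
which converges in $L^2(\Omega)$. Now \eqref{eq:IVP} and Remark \ref{rem:fading} give conditions (c) and (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DN}]
Apply Theorem \ref{thm:main} with $U=\gamma x^2/2$ on $\R$ if $\gamma>0$, and with $U=0$ on a circle if $\gamma=0$. The spectral measure of $v$ is absolutely continuous, and so is that of $x$ when $\gamma>0$. The memory integral converges in mean square, so it acts on $v$ by the Fourier multiplier $\Kc-\ii\Ks$. Equation \eqref{eq:GLE} then shows that $v$ has spectral density \eqref{eq:r22}, and that for $\gamma>0$ the density of $x$ is $\omega^{-2}$ times \eqref{eq:r22}. The second moments therefore agree with those of the solution in \cite{DN}, and Theorem \ref{thm:main}(b) applies.
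\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GHMN}]
Extend an invariant measure to a two-sided stationary solution of \eqref{eq:Markov}. Let $\G_t$ be generated by its past, the past increments of $W_0$, and all increments of $W_1,W_2,\dots$. Put
\[
\zeta_k(t)=\sqrt{2\nu_k}\int_{-\infty}^te^{-\nu_k(t-s)}\dd W_k(s),\qquad y_k=z_k-\zeta_k,\qquad F=-\sum_k\sqrt{c_k}\,\zeta_k .
\]
Then $F$ has covariance $K(t)=\sum c_ke^{-\nu_k|t|}$. The process $R(t)^2=\sum w_ky_k(t)^2$ is stationary and finite. Since $\dot y_k=-\nu_ky_k+\sqrt{c_k}\,v$, for $t\ge r$ we have
\[
\Big|\sum_k\sqrt{c_k}\,y_k(t)-\int_r^tK(t-s)v(s)\dd s\Big|\le R(r)\Big(\sum_k\frac{c_k}{w_k}e^{-2\nu_k(t-r)}\Big)^{1/2}.
\]
The last factor tends to $0$ as $t-r\to\infty$. So $(x,v,F,W_0)$ is a stationary solution of \eqref{eq:GLE}, with $M=\sum\sqrt{c_k}\,y_k$, and its law is unique.

The Gaussian process $\zeta^\perp=\zeta-\E[\zeta\,|\,F]$ is independent of $F$. Continuous functions of finitely many of its values, bounded by $1$, generate spectators under the shift. By Lemmas \ref{lem:Maxwell} and \ref{lem:identify}, $\zeta^\perp$ is independent of $(x,v,F)$. Hence the law of $(x,v,\zeta)$ is unique. Finally, $z_k(0)=\zeta_k(0)+\sqrt{c_k}\int_{-\infty}^0e^{\nu_ks}v(s)\dd s$.
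\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:Maxwell}]
Fix $r>0$. On $[r,\infty)$ we have $K*(v1_{[0,r]})=M_r-M_0$. By stationarity and Definition \ref{def:sol}(d), the time average of its square tends to $0$ in probability. If $\omega$ were an atom of $\sigma$, Lemma \ref{lem:Wiener} would give $\int_0^re^{-\ii\omega s}v(s)\dd s=0$ almost surely, for every $r$. Then $v\equiv0$, which is impossible because $v$ has nonzero quadratic variation. So $\sigma$ has no atoms.

Shifts of spectators are spectators, so it suffices to treat $t=0$. We may assume that $|f|\le1$. Fix $\delta>0$ and $D$ as in Lemma \ref{lem:FB}(b). Let $(\tilde x_0,\tilde v_0)$ have law $\mu_D$ and be independent of everything else, and adjoin it to $\G_t$ for $t\ge0$. Choose a smooth, $\G_0$-measurable function $q:[0,\infty)\to\R^d$ that vanishes on $[1,\infty)$ and satisfies $x(0)+q(0)=\tilde x_0$ and $v(0)+q'(0)=\tilde v_0$. The path $(\tilde x,\tilde v)=(x+q,v+q')$ solves \eqref{eq:IVP} on $[0,\infty)$ with $F$ in place of $\Psi_0$ and $\dot W+b$ in place of $\Theta_0$, where
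\[
\sqrt{2\lambda}\,b(t)=q''(t)+\lambda q'(t)+\nabla U(\tilde x(t))-\nabla U(x(t))+\int_0^tK(t-s)q'(s)\,\dd s-M_0(t).
\]
The drift $b$ is adapted. For $t\ge1$ only the last two terms remain. Lemma \ref{lem:Wiener} and Definition \ref{def:sol}(d) therefore give
\begin{equation}\label{eq:cost}
\frac1L\int_0^L|b(t)|^2\dd t\longrightarrow0\qquad\text{in probability}.
\end{equation}

Let $\tilde X(t)=\big(\tilde x(t),\tilde v(t),F(\psi^t)-\la\psi^t,\tilde v1_{[0,t]}\ra_K\big)$ and $\kappa=\lambda\delta^2/4$. For $L\ge1$, let $\tau$ be the first time at which $\int_0^\tau|b|^2=\kappa L/2$, and put
\[
\mathcal A_L=\Big\{\tau>L,\ x(L)\in D,\ \Big|\int_0^Lu(t)\,\D_if(\tilde X(t))\,\dd t\Big|>\delta L\Big\},
\]
\[
\mathcal E=\exp\Big(-\int_0^{\tau\wedge L}b\cdot\dd W-\frac12\int_0^{\tau\wedge L}|b|^2\dd t\Big).
\]
By Girsanov's theorem, the measure $\mathbb Q=\mathcal E\,\PP$ agrees with $\PP$ on $\G_0$. Under $\mathbb Q$, the process $W(t)-W(0)+\int_0^{t\wedge\tau}b$ is a Brownian motion on $[0,L]$, independent of $\G_0$. So this Brownian motion, $F$, $(\tilde x_0,\tilde v_0)$ and $u$ are independent under $\mathbb Q$. Conditioning on $u$ and applying Lemma \ref{lem:FB}(b), we get $\mathbb Q(\mathcal A_L)\le2e^{-\kappa L}$. Since $\E\,\mathcal E^{-1}\le e^{\kappa L/2}$, it follows that
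\[
\PP(\mathcal A_L)\le\mathbb Q(\mathcal A_L)^{1/2}\big(\E\,\mathcal E^{-1}\big)^{1/2}\le\sqrt2\,e^{-\kappa L/4}.
\]
Also, $\PP(\tau\le L)\to0$ by \eqref{eq:cost}.

For large $t$, the vectors $X(t)$ and $\tilde X(t)$ differ only in the last coordinate, by $\sqrt{2\lambda}\int\psi^t\cdot b$. The time average of the modulus of this difference tends to $0$ in probability, by \eqref{eq:cost}. Since $\D_if$ is bounded and Lipschitz, we obtain
\[
\limsup_{L\to\infty}\PP\Big(\Big|\frac1L\int_0^Lu(t)\,\D_if(X(t))\,\dd t\Big|>2\delta\Big)\le\PP(x(0)\notin D).
\]
As $D$ and $\delta$ are arbitrary, the average tends to $0$ in probability. It is bounded, and by stationarity its mean is $\E[u(0)\D_if(X(0))]$. This mean must therefore vanish.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identify}]
Condition \eqref{eq:Stein} says that the measure $\E[u;X(t)\in\cdot\,]$ is annihilated by $\nabla_v+v$ in the sense of distributions. Hence it is the product of the standard Gaussian law in $v$ and its marginal in the other variables. By Lemma \ref{lem:Maxwell} this applies to $u=1$, so $v(t)$ is standard Gaussian. This justifies the expectations below.

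Fix $\theta\in\R^d$, $\f\in C_c^1(\X)$ and an $\R^d$-valued step function $\psi$ supported in $[0,\infty)$. Put $k=K*\psi$. For $t\ge0$, let $p(t)=v(t)-\Psi_t(1_{[0,t]})$. Equations \eqref{eq:bath} and \eqref{eq:IVP} give
\[
\dd p=\big(-\nabla U(x)+(\Gamma_0(t)-\lambda)v\big)\dd t+\sqrt{2\lambda}\,\dd W,\qquad\dd\Psi_t(\psi)=-k(t)\cdot v\,\dd t .
\]
Consider
\[
e(t)=e^{\ii\theta\cdot p(t)+\ii\Psi_t(\psi)}=e^{\ii\theta\cdot v(t)}\,e^{\ii\Psi_t(\psi-\theta1_{[0,t]})}.
\]
By It\^o's formula, $\f(x(t))e(t)$ is the sum of a square integrable martingale and the time integral of
\[
e\,\Big[v\cdot\nabla\f+\f\,\big(-\ii k\cdot v-\ii\theta\cdot\nabla U+\ii(\Gamma_0-\lambda)\theta\cdot v-\lambda|\theta|^2\big)\Big].
\]
Multiply by $u$ and take expectations. The martingale drops out, because $u$ is $\G_0$-measurable. Integrating out the Gaussian variable $v$ replaces it by $\ii\theta$ inside the brackets, and produces a common factor $e^{-|\theta|^2/2}$. With $\Lambda_t(\f,\psi)=\E[u\,\f(x(t))e^{\ii\Psi_t(\psi)}]$, we obtain
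\begin{multline}\label{eq:Lambda}
\Lambda_t(\f,\psi-\theta1_{[0,t]})-\Lambda_0(\f,\psi)\\
=\int_0^t\Lambda_s\Big(\ii\theta\cdot(\nabla\f-\f\nabla U)+\big(\theta\cdot k(s)-|\theta|^2\Gamma_0(s)\big)\f,\ \psi-\theta1_{[0,s]}\Big)\dd s .
\end{multline}
We use this identity three times.

First, $\theta=0$ shows that $\Lambda_t=\Lambda_0=:\Lambda$ for all $t\ge0$.

Second, take $\theta=\eta/t$ with $\eta$ fixed, and let $t\to\infty$. By Lemma \ref{lem:Wiener}, $\int_0^t|k|=o(t)$ and $\int_0^t|\Gamma_0|=o(t^2)$. We have
\[
\Psi_0(1_{[0,s]})=F(1_{[0,s]})-\int_0^sM_0,\qquad\|1_{[0,s]}\|_K^2=2\int_0^s\Gamma_0 .
\]
So $t^{-1}\Psi_0(1_{[0,s]})\to0$ in probability, uniformly in $s\le t$. In the limit, \eqref{eq:Lambda} becomes
\[
\Lambda(\nabla\f-\f\nabla U,\psi)=0 .
\]
Thus the finite measure $\Lambda(\cdot,\psi)$ is a multiple of $e^{-U}\dd x$. The case $u=1$, $\psi=0$ shows that $e^{-U}$ is integrable. In general, $\Lambda(\f,\psi)=\mu(\f)\chi(\psi)$ with $\chi(\psi)=\E[u\,e^{\ii\Psi_0(\psi)}]$.

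Third, \eqref{eq:Lambda} is now a linear differential equation for $t\mapsto\chi(\psi-\theta1_{[0,t]})$, with coefficient
\[
\theta\cdot k(t)-|\theta|^2\Gamma_0(t)=-\frac12\frac{\dd}{\dd t}\|\psi-\theta1_{[0,t]}\|_K^2 .
\]
Hence $\chi(\psi)e^{\|\psi\|_K^2/2}$ does not change when $\theta1_{[0,t]}$ is subtracted from $\psi$. Every step function on $[0,\infty)$ is a finite sum of such functions, so $\chi(\psi)=\E u\cdot e^{-\|\psi\|_K^2/2}$.

The same argument applies with any initial time $r$ in place of $0$. For $u=1$, it shows that $(x(r),v(r))$ has law $\mu$, and that the restriction of $\Psi_r$ to $[r,\infty)$ is an independent isonormal process. The restriction of $\Theta_r$ to $[r,\infty)$ is that of $\dot W$, and is independent of $\G_r$. By (P1), the solution on $[r,\infty)$ has the equilibrium law. Letting $r\to-\infty$ proves the first assertion.

For general $u$, it shows that $\E[uH]=\E u\,\E H$ for bounded functions $H$ of $x(r)$, $v(r)$ and $\Psi_r|_{[r,\infty)}$. Conditioning on $\G_r$ extends this to all bounded functions of $(x,v,\dot W)$ on $[r,\infty)$. Letting $r\to-\infty$ proves the second assertion.
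\end{proof}

\subsection{Anomalous diffusion}\label{sec:anomalous}

We now work under the hypotheses of Theorem \ref{thm:anomalous}. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. The Poincar\'e inequality implies that $x\in L^2(\mu)$. Let
\[
\Pi(t)=v(t)-v(0)+\int_0^t\nabla U(x(s))\,\dd s
\]
be the impulse received from the bath. The idea is to express $I_L(g)$ as an integral against $\dd\Pi$, and to estimate this by a forward--backward decomposition of the colored noise.

\begin{lemma}\label{lem:impulse}
Let $h:\R^d\to\R^d$ be bounded with bounded continuous derivative, and let $\rho_h(t)=\E[h(x(0))\cdot h(x(t))]$. There is a constant $c$, independent of $h$ and $L$, such that
\[
\Big\|\int_0^Lh(x(t))\cdot\dd\Pi(t)\Big\|_2^2\le cL\Big(\lambda\|h\|^2+\int_0^LK(t)|\rho_h(t)|\,\dd t\Big).
\]
\end{lemma}

The integral is a pathwise Stieltjes integral, since $t\mapsto h(x(t))$ is $C^1$. We first deduce the theorem.

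\begin{proof}[Proof of Theorem \ref{thm:anomalous}]
Part (a) follows from Theorem \ref{thm:main}(c). Time reversal preserves $\int_0^tx$ and changes the sign of $\int_0^tv=x(t)-x(0)$, and mixing gives the limit.

\emph{A uniform bound.} Let $\bar g(x)$ be the Gaussian average of $g(x,v)$ over $v$. Suppose first that $g$ is a polynomial in $v$ with coefficients in $C_c^\infty$. Expanding in Hermite polynomials, we find $w$ with $(-\Delta_v+v\cdot\nabla_v)w=g-\bar g$ and $\|\nabla_vw\|\le\|g\|$. Then $g-\bar g=-\sum_i\D_i\partial_{v_i}w$. Lemma \ref{lem:FB}(a) and density give
\begin{equation}\label{eq:velocity}
\|I_L(g-\bar g)\|_2\le c\sqrt L\,\|g\|,\qquad g\in L^2(\mu).
\end{equation}

Next, let $g=-\Delta\f+\nabla U\cdot\nabla\f$ with $\f\in C_c^\infty(\R^d)$. This operator is essentially self-adjoint on $C_c^\infty$ in $L^2(e^{-U}\dd x)$ \cite[Section 3.2]{BGL}, and it has a spectral gap by the Poincar\'e inequality. So such $g$ are dense among the centered $L^2$ functions of $x$. The Poincar\'e inequality gives $\|\nabla\f\|\le c\|g\|$. Bochner's identity
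\[
\|g\|^2=\|\nabla^2\f\|^2+\mu\big(\nabla\f\cdot\nabla^2U\,\nabla\f\big)
\]
and the lower bound on $\nabla^2U$ then give $\|\nabla^2\f\|\le c\|g\|$. Integration by parts shows that $a(g)=\mu(\nabla\f)$. The product rule for $v\cdot\nabla\f(x)$ yields
\[
I_L(g)=\int_0^L\nabla\f(x)\cdot\dd\Pi+I_L\big(v\cdot\nabla^2\f\,v-\Delta\f\big)-\big[v\cdot\nabla\f(x)\big]_0^L .
\]
The integrand of the middle term has zero average in $v$. By \eqref{eq:velocity},
\begin{equation}\label{eq:reduction}
\Big\|I_L(g)-\int_0^L\nabla\f(x)\cdot\dd\Pi\Big\|_2\le c\sqrt L\,\|g\|,\qquad L\ge1 .
\end{equation}
Combining \eqref{eq:velocity}, \eqref{eq:reduction}, Lemma \ref{lem:impulse} and density, we obtain
\begin{equation}\label{eq:uniform}
\|I_L(g)\|_2^2\le c\,L\,\Gamma(L)\,\|g\|^2\qquad\text{for all centered }g\in L^2(\mu)\text{ and }L\ge1 .
\end{equation}

\emph{Part (b).} Here $\Gamma(\infty)<\infty$, so \eqref{eq:uniform} is the upper bound. For the lower bound, write $g_t=g(x(t),v(t))$ and $\rho(t)=\E[g_t\,x(0)]$. Then $\rho(0)=a(g)$, and $\rho(t)\to0$ by mixing. By Lemma \ref{lem:Liouville}, $\xi_t(1_{[0,L]})$ is centered and independent of $g_t$. For $0<t<L$, equations \eqref{eq:Gamma} and \eqref{eq:bath} and an integration by parts give
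\begin{align*}
\E\big[g_t\,\xi_0(1_{[0,L]})\big]&=\E\Big[g_t\int_0^t\big(\Gamma(L-s)+\Gamma(s)\big)v(s)\,\dd s\Big]\\
&=\big(\Gamma(L-t)+\Gamma(t)\big)a(g)-\big(\Gamma(L)+\lambda\big)\rho(t)\\
&\qquad-\int_0^t\big(K(s)-K(L-s)\big)\rho(t-s)\,\dd s .
\end{align*}
This is bounded, and it tends to $2\Gamma(\infty)a(g)$ when $t$ and $L-t$ tend to infinity. Hence $L^{-1}\E[I_L(g)\xi_0(1_{[0,L]})]\to2\Gamma(\infty)a(g)$. The components of $\xi_0(1_{[0,L]})$ are uncorrelated, with variance $(2\Gamma(\infty)+o(1))L$. Since $2\Gamma(\infty)=2\lambda+\widehat K(0)$, Bessel's inequality gives the lower bound.

\emph{Part (c).} Now $\Gamma(L)\to\infty$ and $\Gamma(L)=o(L)$. Moreover, $V(L)=\|1_{[0,L]}\|_K^2=2\int_0^L\Gamma_0$ is comparable to $L\Gamma(L)$ for large $L$. By \eqref{eq:velocity}, \eqref{eq:uniform} and the continuity of $g\mapsto a(g)$, it suffices to prove \eqref{eq:linear} for $g=-\Delta\f+\nabla U\cdot\nabla\f$ with $\f\in C_c^\infty$.

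The function $h=\nabla\f-a(g)$ is centered, so $\rho_h(t)\to0$ by mixing. Since $K$ is not integrable, $\int_0^LK|\rho_h|=o(\Gamma(L))$. Lemma \ref{lem:impulse} and \eqref{eq:reduction} give
\[
\|I_L(g)-a(g)\cdot\Pi(L)\|_2=o\big(V(L)^{1/2}\big).
\]
On the other hand, by \eqref{eq:GLE},
\begin{align*}
\Pi(L)-F(1_{[0,L]})={}&\sqrt{2\lambda}\,\big(W(L)-W(0)\big)-\lambda\big(x(L)-x(0)\big)\\
&-\int_0^LM_0(t)\,\dd t-\int_0^LK(L-s)\big(x(s)-x(0)\big)\dd s .
\end{align*}
By \eqref{eq:M0}, the right-hand side has $L^2$ norm at most $c(\sqrt L+\Gamma(L))=o(V(L)^{1/2})$. This proves \eqref{eq:linear}. The stated rates are the asymptotics of $V$.

Finally, let $\alpha<1$. Then $V(Lt)/V(L)\to t^{2-\alpha}$. So the finite-dimensional distributions of the Gaussian process $V(L)^{-1/2}F(1_{[0,Lt]})$ converge to those of a $d$-dimensional fractional Brownian motion of index $1-\alpha/2$. By \eqref{eq:linear}, those of $V(L)^{-1/2}I_{Lt}(g)$ converge to the stated limit. From \eqref{eq:uniform} and the trivial bound $\|I_t(g)\|_2\le t\|g\|$, we have $\E I_t(g)^2\le ct^{2-\alpha}\|g\|^2$ for all $t>0$. As $2-\alpha>1$, stationarity and Kolmogorov's criterion give tightness.
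\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:impulse}]
Let $\HH_C$ be the completion of the step functions for $\la\cdot,\cdot\ra_C$. The components of each $\xi_t$ are isonormal on $\HH_C$. Consider the form
\begin{equation}\label{eq:B}
\B(\psi,\phi)=\lambda\int\psi\phi+\iint_{s<t}K(t-s)\psi(s)\phi(t)\,\dd s\,\dd t .
\end{equation}
By Lemma \ref{lem:sector}, there is a bounded operator $P$ on $\HH_C$ with $\B(\psi,\phi)=\la P\psi,\phi\ra_C$. Since $\B(\psi,\phi)+\B(\phi,\psi)=\la\psi,\phi\ra_C$, the sum $P+P^*$ is the identity.

Divide $[0,L]$ into intervals $J_j=[t_j,t_{j+1}]$ of length $\delta$. By \eqref{eq:IVP} and \eqref{eq:bath},
\[
\Pi(t_{j+1})-\Pi(t_j)=\xi_0(1_{J_j})-\B(v1_{[0,L]},1_{J_j})=\eta_j+\eta_j^*,
\]
where $\eta_j=\xi_0(P1_{J_j})$ and $\eta_j^*=\xi_L(P^*1_{J_j})$. If $\phi$ is supported to the left of $J_j$, then $\B(1_{J_j},\phi)=0$. Hence $\eta_j$ is independent of the $\sigma$-field $\mathcal F_j$ generated by $x(0),v(0)$ and the restriction of $\xi_0$ to $[0,t_j]$. By (P1), $h_j=h(x(t_j))$ is $\mathcal F_j$-measurable.

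For $i\le j$, the pair $(\eta_i-\E[\eta_i|\mathcal F_j],\eta_j)$ is independent of $\mathcal F_j$, by joint Gaussianity. Therefore
\[
\E\big[(h_i\cdot\eta_i)(h_j\cdot\eta_j)\big]=\E[h_i\cdot h_j]\,\la P1_{J_i},P1_{J_j}\ra_C .
\]
Summing over $i$ and $j$, we get
\[
\Big\|\sum_jh_j\cdot\eta_j\Big\|_2^2=\E\Big\|P\sum_jh_j1_{J_j}\Big\|_C^2\le\|P\|^2\,\E\Big\|\sum_jh_j1_{J_j}\Big\|_C^2 .
\]
The same argument applies backward in time, starting from $(x(L),v(L),\xi_L)$. It gives the corresponding bound for $\sum_jh_{j+1}\cdot\eta_j^*$.

We have $\|h_{j+1}-h_j\|_2=O(\delta)$ and $\|\eta_j^*\|_2=O(\sqrt\delta)$. So $\sum_j(h_{j+1}-h_j)\cdot\eta_j^*\to0$ in $L^1(\Omega)$ as $\delta\to0$. It follows that $\sum_jh_j\cdot\eta_j+\sum_jh_{j+1}\cdot\eta_j^*$ converges in probability to $\int_0^Lh(x)\cdot\dd\Pi$. By Fatou's lemma,
\[
\Big\|\int_0^Lh(x)\cdot\dd\Pi\Big\|_2^2\le4\|P\|^2\,\E\|h(x)1_{[0,L]}\|_C^2\le8\|P\|^2L\Big(\lambda\|h\|^2+\int_0^LK|\rho_h|\Big).\qedhere
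\]
\end{proof}

\appendix

\section{Fourier analysis of the memory kernel}

\begin{lemma}\label{lem:Wiener}
Under Assumption \ref{as:main}, every compactly supported $\phi\in L^2(\R)$ satisfies
\[
\lim_{L\to\infty}\frac1L\int_0^L|K*\phi|^2\dd t=\sum_\omega\sigma(\{\omega\})^2|\widehat\phi(\omega)|^2 .
\]
If $\sigma$ has no atoms, then $\int_0^t|K|=o(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The function $K_1*\phi$ is square integrable, and $K_2*\phi(t)=\int e^{\ii\omega t}\widehat\phi(\omega)\sigma_2(\dd\omega)$. The first claim is thus Wiener's theorem for the finite measure $\widehat\phi\,\sigma_2$. The second follows from $K_1\in L^1$ and Wiener's theorem for $\sigma_2$.
\end{proof}

\begin{lemma}\label{lem:sector}
A kernel satisfying Assumption \ref{as:DN} satisfies Assumption \ref{as:main}, with $\sigma(\dd\omega)=\pi^{-1}\Kc(\omega)\dd\omega$. Moreover, the form \eqref{eq:B} satisfies $|\B(\psi,\phi)|\le c\|\psi\|_C\|\phi\|_C$ for compactly supported $\psi,\phi\in L^2(\R)$.
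\end{lemma}

\begin{proof}
We use the following facts from \cite[Lemmas B.1--B.3]{DN}.
\begin{itemize}
\item $\Kc$ and $\Ks$ are continuous away from $0$ and vanish at infinity.
\item In the sense of distributions, $\widehat K=2\Kc$, and convolution with $K1_{[0,\infty)}$ has the multiplier $\Kc-\ii\Ks$.
\item As $\omega\downarrow0$, $\Ks$ stays bounded if $K\in L^1$ or $\alpha=1$. If $\alpha<1$, both $\omega^{1-\alpha}\Kc$ and $\omega^{1-\alpha}\Ks$ have finite positive limits.
\end{itemize}

Let $K_2$ be the convolution of $K$ with the standard Gaussian density, and let $K_1=K-K_2$. Both have nonnegative Fourier transforms, and $K_2$ is continuous. Since $K$ is the sum of an integrable function and a function of bounded variation, $K_1$ is integrable. This proves the first claim.

The facts above also give $|\lambda+\Kc-\ii\Ks|\le c(\lambda+\Kc)$ on $\R\setminus\{0\}$. For smooth compactly supported functions,
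\[
\B(\psi,\phi)=\frac1{2\pi}\int(\lambda+\Kc-\ii\Ks)\,\widehat\psi\,\overline{\widehat\phi}\,\dd\omega,\qquad\|\psi\|_C^2=\frac1\pi\int(\lambda+\Kc)|\widehat\psi|^2\dd\omega .
\]
The second claim follows from the Cauchy--Schwarz inequality and density.
\end{proof}

\end{document}
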